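# AI Information Synthesis without Symmetry: Uniqueness and Reversal of Content Polarization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Zhu (2026) find that reliable AI leads competing content producers to shift from vertical to horizontal information. Their theorem concerns symmetric equilibria and assumes a condition that keeps readerships connected. We study all pure-strategy equilibria of their model, with $N$ producers and weight $\gamma$ on vertical information. Under their condition, their profiles withstand every deviation and maximize total surplus. When $\gamma\ge\min\{1,8/N\}$, every equilibrium has the content and readership sizes that they describe. As $N$ grows, the exact threshold for this conclusion is $\gamma\sim\pi/(c_*N)$, where $c_*=\sqrt{(10+\sqrt2)/8}\approx1.1945$. Their condition therefore makes the symmetry restriction unnecessary in large markets, although it fails to do so in a duopoly. We also find all equilibria when $\gamma\le1/(25N)$. There the prediction reverses: sufficiently reliable AI raises vertical emphasis.

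***Keywords***: Generative AI, Polarization, Content Markets, Equilibrium Uniqueness

## 1 Introduction

Whether AI makes content more polarized depends on how producers respond to it. In the model of Liu and Zhu (2026), producers divide a fixed capacity between vertical information, which everyone values, and horizontal information, which suits particular tastes. As AI improves, it is first irrelevant, then lowers prices, and finally takes readers. In the last phase, producers reduce their vertical emphasis.

That result leaves three questions open. Its proof checks first- and second-order conditions in vertical emphasis, so large deviations and changes of target remain to be examined. It considers only identical, equally spaced producers. It also assumes that the vertical dimension is important enough to keep readerships connected.

In this paper, we allow arbitrary deviations and arbitrary pure-strategy profiles. We show that the Liu–Zhu profiles are efficient equilibria, and we give conditions under which no other equilibria exist. For large markets, our condition is asymptotically the weakest possible, and it is weaker than their assumption.

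The mechanism involves consumers whose tastes are opposite to a producer's target. They can use its content by reading it in reverse. We prove that every equilibrium without such readers has the Liu–Zhu form. Uniqueness then depends on whether serving two opposite audiences can be more profitable than concentrating on one.

We extend the analysis to markets in which the vertical dimension matters little. Producers there serve two opposite audiences with purely horizontal content. Reliable AI forces them to choose one audience, and their vertical emphasis rises.

Section 2 discusses related work, and Section 3 recalls the model. Section 4 gives the main theorem, Section 5 treats small vertical weights, and Section 6 concludes. Proofs are in the Appendix.

## 2 Literature Review

The model, the information values, the pricing rule and the symmetric candidate profiles are due to Liu and Zhu (2026). They build on Perego and Yuksel (2022), whose model is essentially the case $\gamma=1$ without AI. Perego and Yuksel establish existence and uniqueness of the equilibrium vertical emphasis, so that case of our uniqueness result is theirs. We follow their general plan of first showing that readerships are arcs and then comparing the arcs. The new difficulties are the AI option and, above all, $\gamma<1$, where serving opposite audiences can be optimal.

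Under discriminatory pricing, a firm's profit equals its marginal contribution to surplus. This observation goes back to Lederer and Hurter (1986), and it makes the game a potential game in the sense of Monderer and Shapley (1996). Maximizing the potential is a quantization problem. Our first-order condition is the centroid condition of Lloyd (1982), and equal arcs are known to be optimal for Euclidean quantization of a circle (Rosenblatt and Roychowdhury, 2018). Our problem differs in having sign-invariant values and an outside option, and we must also treat equilibria that are not optimal.

## 3 The Model

### 3.1 Consumers, Producers and AI

Consumer $t$ is uniformly distributed on the circle and has preference vector $\theta(t)=(\gamma,\cos t,\sin t)$, with $\gamma>0$. Each of $N\ge2$ producers chooses a unit vector
$$b_n=(z_n,\ r_n\cos t_n,\ r_n\sin t_n),\qquad z_n=\sqrt{x_n},\quad r_n=\sqrt{1-x_n}.$$
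Here $x_n\in[0,1]$ is its vertical emphasis and $t_n$ is its target. Put $h=\pi/N$ and $L=\sqrt{1+\gamma^2}$.

By Lemma 1 of Liu and Zhu (2026), up to a common factor, content $b$ is worth $f_b(t)=|\theta(t)\cdot b|$. AI of reliability $\alpha$ is free and is worth $a=\sqrt2\,\alpha L$. We write $\ell_n=\theta\cdot b_n$ and $f_n=|\ell_n|$.

### 3.2 Game Sequence and Equilibrium Concept

Producers choose content and then set type-specific prices. Each consumer then selects one source. By Lemma 2 of Liu and Zhu (2026), producer $n$ charges $(f_n-O_n)_+$, where $O_n=\max\{a,\max_{m\ne n}f_m\}$. Up to a constant factor, its profit is
$$\Pi_n=\int(f_n-O_n)_+\,dt .$$

An *equilibrium* is any pure-strategy Nash equilibrium of this content game. If $\alpha\ge1/\sqrt2$, all profits vanish and every profile is an equilibrium. We therefore assume $0\le a<L$ throughout.

The readership $R_n=\{f_n>O_n\}$ consists of *aligned* readers $R_n^+$, for whom $\ell_n>0$, and *opposed* readers $R_n^-$, for whom $\ell_n<0$.

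## 4 Equilibrium Analysis

### 4.1 Producer Strategies

Let $F=\max\{a,f_1,\dots,f_N\}$, and let $W=\int F$ be total surplus. Since $\Pi_n=W-\int O_n$, a profile that maximizes $W$ is an equilibrium. We call such a profile *efficient*. One exists by compactness.

Define
$$A(\delta)=\sqrt{\gamma^2\delta^2+\sin^2\delta},\qquad \phi=A',\qquad X(\delta)=\frac{\gamma^2\delta^2}{A(\delta)^2},\qquad B(\delta)=2\sin\frac\delta2 .$$
On $(0,\pi/2]$, $\phi$ decreases strictly from $L$ and $X$ increases strictly. Let $\delta^*\in(0,h]$ solve $\phi(\delta^*)=\max\{a,\phi(h)\}$.

A profile is **regular** if $x_n=X(\delta^*)$ for all $n$ and the targets are pairwise at least $2\delta^*$ apart. The adoption threshold of Liu and Zhu is $\overline\alpha=\phi(h)/(\sqrt2L)$. For $\alpha\le\overline\alpha$, regular profiles are exactly their equally spaced profiles. For $\alpha>\overline\alpha$, regular profiles have their vertical emphasis and readership size, but the spacing may be unequal.

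For every $v\ge a$,
$$W\le2\pi v+\sum_n\int(f_n-v)_+ . \tag{1}$$
Equality holds if and only if $F\ge v$ and the sets $\{f_n>v\}$ are disjoint. To bound the summands, put
$$S_1(v)=\max_{0\le\delta\le\pi}\{A(\delta)-v\delta\},\qquad S_2(v)=\max_{0\le\delta\le\pi}\{B(\delta)-v\delta\}.$$

**Lemma 1.** *For $0\le v<L$, we have $\max_b\int(f_b-v)_+=2\max\{S_1(v),S_2(v)\}$. The maximizers are of the following two kinds.*

1. *If $S_1(v)\ge S_2(v)$: strategies with $x=X(\delta)$, where $\delta$ attains $S_1(v)$. The set $\{f_b>v\}$ is one arc of half-length $\delta$. If $v\ge\phi(\pi/2)$, then $\delta$ is the unique solution of $\phi(\delta)=v$ in $(0,\pi/2]$.*
2. *If $S_2(v)\ge S_1(v)$: strategies with $x=0$.*

The next lemma requires no restriction on the parameters.

**Lemma 2.** *Every equilibrium without opposed readers is regular.*

**Lemma 3.** *A best response to a continuous outside option $O\ge0$ has no opposed readers if $\gamma\ge1$ or if $\min O\ge2-L$.*

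### 4.2 Equilibrium Effects of AI

Since $\sin^3h/h$ is below one and decreases with $N$, the first assumption of Liu and Zhu can be written as follows.

**Assumption 1.** $\gamma^2h\ge\sin^3h$.

For large $N$, it requires approximately $\gamma\ge3.14/N$. Let $c_*=\sqrt{(10+\sqrt2)/8}$.

**Theorem 1.**

1. *Under Assumption 1, the efficient profiles are exactly the regular profiles. In particular, every regular profile is an equilibrium.*
2. *The equilibria are exactly the regular profiles, and all are efficient, in each of the following cases.*
   - *(a) $\gamma\ge\min\{1,8/N\}$.*
   - *(b) $a\ge2-L$. Under Assumption 1 with $N\ge3$, this includes every $\alpha\ge\overline\alpha$.*
   - *(c) $\gamma\ge h/c$ and $N\ge N_0(c)$, for any fixed $c\in(0,c_*)$. This includes Assumption 1 for all sufficiently large $N$.*
3. *The constant $c_*$ is optimal. If $c_*<c<\sqrt2$, $\gamma=h/c$ and $\alpha=0$, then for every sufficiently large $N$ there is an equilibrium in which producers choose different vertical emphases.*
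4. *Assumption 1 alone does not imply uniqueness. It holds for $N=2$ and $\gamma=4/5$, yet for $\alpha=0$ the profile $b_1=(0,1,0)$, $b_2=(0,0,1)$ is an equilibrium.*

In cases (a) and (c), the polarization result requires no equilibrium selection. In every equilibrium, vertical emphasis equals $X(h)$ up to $\overline\alpha$ and decreases strictly thereafter, and AI serves the share $1-\delta^*/h$. The shift also maximizes the total decision value of information. Any social cost of it must therefore come from effects outside that measure.

Parts 2(c) and 3 locate the boundary of this conclusion at $\gamma\sim2.63/N$. Just below the boundary, one or two purely horizontal producers can survive among regular rivals.

## 5 Extensions

### 5.1 Efficient Content with a Small Vertical Weight

For $a<1$, define $p^*\in(0,h/2]$ by $\cos p^*=\max\{a,\cos(h/2)\}$. A profile is **horizontal** if every $x_n=0$ and the targets are pairwise at least $2p^*$ apart modulo $\pi$. Each producer then serves two opposite arcs.

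**Proposition 1.** *Let $\gamma<2/\pi$. There is $v^*\in(0,1)$ such that $S_1(v)-S_2(v)$ has the sign of $v-v^*$ on $[0,L)$. If $\max\{a,\phi(h)\}>v^*$, the efficient profiles are exactly the regular ones. If $\max\{a,\cos(h/2)\}<v^*$, they are exactly the horizontal ones.*

### 5.2 Reversal of the Polarization Effect

For smaller $\gamma$, we can again describe every equilibrium.

**Theorem 2.** *Let $\gamma\le1/(25N)$. Every equilibrium is efficient, and the equilibria are as follows.*

1. *If $a<v^*$, they are exactly the horizontal profiles.*
2. *If $a>v^*$, they are exactly the regular profiles.*
3. *If $a=v^*$, they are exactly the profiles in which every $x_n\in\{0,X(\delta^*)\}$ and the sets $\{f_n>a\}$ are disjoint.*

Vertical emphasis is thus zero without AI and exceeds $\gamma^2/(1+\gamma^2)$ once $a>v^*$. The increase is small, but its sign is opposite to the one obtained under Assumption 1.

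Moreover, if $N$ is even and $a<v^*$, no symmetric equilibrium in the sense of Liu and Zhu exists, because targets spaced by $2\pi/N$ coincide in pairs modulo $\pi$. Their theorem therefore cannot be extended to all $\gamma>0$.

## 6 Conclusion

The polarizing effect of AI holds across all pure-strategy equilibria when the vertical weight is large enough relative to $1/N$, and it reverses when that weight is small enough. The threshold for uniqueness is determined asymptotically.

Two gaps remain. We have not computed $N_0$, so under Assumption 1 uniqueness is unresolved for finitely many $N\ge3$ when $\gamma<\min\{1,8/N\}$ and $a<2-L$. We also do not list all equilibria between the ranges of Theorems 1 and 2. Mixed strategies are not considered.

## Appendix

### Preliminaries

Each $f_m$ equals $L$ at no more than one point. A producer can therefore earn a positive profit with $b=\theta(t)/L$ for a suitable $t$, and all equilibrium profits are positive. Consequently the functions $\pm\ell_n$ and $a$ are distinct, any two agree at no more than two points, and readerships are finite unions of arcs. We ignore finite sets.

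A deviating producer can keep serving $R_n$. Hence $\int_{R_n}f_b\le\Lambda_n:=\int_{R_n}f_n$ for every $b$, which implies
$$\int_{R_n^+}\theta-\int_{R_n^-}\theta=\Lambda_nb_n. \tag{A1}$$
In particular, suppose $R_n=R_n^+$ is a single arc of half-length $\delta$. Then it is centered at $t_n$, $x_n=X(\delta)$, and $f_n=\phi(\delta)$ at both ends.

As in Liu and Zhu (2026), for $0<\delta\le\pi/2$ we have $0<\sin\delta-\delta\cos\delta<\delta\sin\delta$, and so
$$A^3\phi'=\gamma^2\big[(\sin\delta-\delta\cos\delta)^2-\delta^2\sin^2\delta\big]-\sin^4\delta<0 .$$

We also use the identity $A^2-B^2=\gamma^2\delta^2-(1-\cos\delta)^2$. On $(0,\pi]$, the ratio $(1-\cos\delta)/\delta$ first rises and then falls to $2/\pi$. At its maximum, $\tan(\delta/2)=\delta$, so $\delta>2.2$ and the ratio equals $2\delta/(1+\delta^2)<0.76$.

### Proof of Lemma 1

The sets $\{\theta\cdot b>v\}$ and $\{-\theta\cdot b>v\}$ are oppositely centered arcs of half-lengths $p\ge q\ge0$. Put $\delta=p+q\le\pi$ and $s=(p-q)/2$. By Cauchy–Schwarz,
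$$\tfrac12\int(f_b-v)_+=\gamma z(p-q)+r(\sin p+\sin q)-v\delta\le2\sqrt{\gamma^2s^2+\sin^2(\delta/2)\cos^2s}-v\delta .$$

The radicand is strictly convex in $s^2$, since $\sin(2s)/(2s)$ decreases on $(0,\pi/2]$. Its maximum is therefore at $s=\delta/2$ or $s=0$, where the bound equals $A(\delta)-v\delta$ or $B(\delta)-v\delta$. These values are obtained by serving the corresponding arcs with $x=X(\delta)$ or $x=0$. This gives the maximum and the equality cases.

Finally, $A$ is strictly concave on $[0,\pi/2]$. Its tangent $\tau$ at $\pi/2$ satisfies
$$A(\pi/2)^2\big[\tau(\delta)^2-A(\delta)^2\big]=(1+\gamma^2\pi^2/4)\cos^2\delta-\gamma^2(\delta-\pi/2)^2>0$$
on $(\pi/2,\pi]$. This proves the assertion for $v\ge\phi(\pi/2)$. ∎

### Proof of Lemma 2

Without opposed readers, $F=\max\{a,\ell_1,\dots,\ell_N\}$, and (A1) gives $\gamma r_m<z_m$ for every $m$.

*Step 1: every $r_n$ is positive.* Suppose $r_n=0$. Then $f_n\equiv\gamma>a$, and all rivals have $r_m>0$. Since $2\gamma r_m<1+z_m$, we have $\gamma z_m+r_m/2>\gamma$. Each rival therefore beats $n$ on an arc longer than $2\pi/3$, so $R_n$ has at most two components.

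By (A1), $\int_{R_n}e^{it}=0$. Thus $R_n$ consists of two opposite arcs with a common half-length $p<\pi/6$.

Tilt $b_n$ by an angle $\varepsilon$ toward the center of one arc. Extend that arc by $\gamma\varepsilon\cos p$ at each end, and shorten the other arc likewise. Since $O_n$ is $(1/\gamma)$-Lipschitz, profit rises by at least $2\gamma\varepsilon^2(\cos^2p-p)+O(\varepsilon^3)$. This is positive for small $\varepsilon$, a contradiction.

*Step 2: every readership is an arc.* Call the components of the complement of $R_n$ its *gaps*, and call $n$ *split* if it has at least two. Since $\ell_n-\ell_m$ changes sign at most twice, each $R_m$ lies in one gap of $R_n$.

A gap of a split producer is *innermost* if no split producer has readers in it. Any other gap of a split producer strictly contains a gap of another split producer. Iterating, it contains an innermost one.

Let $G$ be an innermost gap of $n$. It is tiled by single-arc readerships and by arcs of AI users, and on each of these $F$ has equal values at the two ends. So $F$ takes one value $v$ at all these ends, and $G$ is centered at $t_n$ or at $t_n+\pi$.

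Suppose it is centered at $t_n$. Then $F\ge\ell_n>v$ inside $G$, so $G=R_m$ for a single producer $m$, with $t_m=t_n$ and $r_m>r_n>0$. Rotate $m$'s target by a small $\varepsilon$, obtaining $\ell_m^\varepsilon$. We have $O_m\ge\ell_n$ everywhere, with equality just outside $G$. The gain is therefore at least
$$\int(\ell_m^\varepsilon-\ell_n)_+-\int(\ell_m-\ell_n)_+ .$$
This is positive, because the rotation preserves the constant term of $\ell_m-\ell_n$ and raises its amplitude to $|r_me^{i\varepsilon}-r_n|$. Hence every innermost gap is centered opposite its owner's target.

If some producer is split, there are two disjoint innermost gaps, and they belong to different producers $n$ and $n'$. Let $H$ be the complement of the gap of $R_n$ that contains $R_{n'}$, and define $H'$ symmetrically. These arcs have disjoint interiors, so one of them, say $H$, has length at most $\pi$. Its interior contains $t_n+\pi$. Since $R_n\subset H$, (A1) places $t_n$ in its interior as well, which is impossible.

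*Step 3: the arcs have equal length.* All boundaries now have one value $v\ge a$, with equality if AI has users. The half-lengths satisfy $\phi(\delta_n)=v$.

For $\delta<\pi/2$, define acute angles by $\tan\omega=\sin\delta/(\gamma\delta)$ and $\tan\omega'=\sin\delta/(\gamma(\pi-\delta))$. Then
$$\phi(\delta)-\phi(\pi-\delta)=\gamma(\cos\omega-\cos\omega')+\cos\delta\,(\sin\omega+\sin\omega')>0,$$
because
$$\gamma\tan\frac{\omega-\omega'}2\le\frac\gamma2(\tan\omega-\tan\omega')<1-\frac{2\delta}\pi\le\cos\delta .$$

If $\delta_n>\pi/2$, any other producer has $\delta_m\le\pi-\delta_n$, and so $\phi(\delta_m)>\phi(\delta_n)$. This is impossible. Hence all half-lengths are at most $\pi/2$ and are equal. Either they equal $h$ and $a\le\phi(h)$, or AI has users and $v=a$. In both cases they equal $\delta^*$. ∎

### Proof of Lemma 3

Let $b=(z,r,0)$ have opposed readers, so that $r>\gamma z$.

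If $\gamma\ge1$, the vector $b'=(r/\gamma,\gamma z,0)$ has norm at most one, and
$$\theta\cdot b'\mp\theta\cdot b=(r\mp\gamma z)(1\mp\cos t).$$
After normalization, $b'$ is strictly better for almost every consumer.

Now let $\gamma<1$ and $v=\min O\ge2-L$. Then $r-\gamma z>v>(1-\gamma^2)/L$, which forces $r>1/L$. The strategies $b^\pm=(\gamma,\pm1,0)/L$ therefore satisfy
$$\theta\cdot b^\pm\mp\theta\cdot b\ge L-(r\pm\gamma z)\ge0 .$$

Margins on $R^\pm$ are at most $r\pm\gamma z-v$. So the profit from $R^\pm$ is at most the fraction $(r\pm\gamma z-v)/(L-v)$ of the profit of $b^\pm$, and strictly less for $R^-$. The two fractions sum to $2(r-v)/(L-v)\le1$. Hence $b^+$ or $b^-$ earns more than $b$. ∎

### An Auxiliary Inequality

The next lemma supplies the constant in Theorem 1. Put $y_*^2=(2+\sqrt2)/8$, so that $y_*\approx0.65328$ and $c_*^2=1+y_*^2$.

**Lemma A1.** *Let $y>0$, $k\ge0$ and $\epsilon\in[0,1]$. Set*
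$$\kappa=\frac{1-\epsilon}{1+\epsilon},\qquad \beta=\frac{3+\sqrt{1+\kappa^2/y^2}}4,\qquad T=(1+k^2)\beta,$$
*and suppose that*
$$y^2\ge\frac{T^2}{1+2\kappa T}+\frac{k^2T^2}{(1+\kappa T)^2}. \tag{A2}$$
*Define*
$$\delta_\pm=\big\|\big(y(1+\epsilon)\mp k(1-\epsilon),\,1-\epsilon\big)\big\|,\qquad \delta'_\pm=\big\|\big(y(1-\epsilon)\pm k(1+\epsilon),\,1+\epsilon\big)\big\| .$$
*Then (i) all four numbers are at least $0.9$; (ii) $1/\delta_\pm+1/\delta'_\pm\le2/c_*$; and (iii) $y-0.328\max\{k,y\epsilon\}>c_*/2$.*

*Proof.* We use the Cauchy–Schwarz inequality in the form
$$\sqrt{P+Qk^2}-sk\ge\sqrt{P(1-s^2/Q)}\qquad(s^2\le Q). \tag{A3}$$
The first term of (A2) is convex and increasing in $T$, and $T\ge1+k^2$. Therefore
$$y^2\ge\frac1{1+2\kappa}+\Big[\frac{2(1+\kappa)}{(1+2\kappa)^2}+\frac1{(1+\kappa)^2}\Big]k^2. \tag{A4}$$
The bracket decreases in $\kappa$ and is at least $25/36$.

*Claim (i).* Clearly $\delta'_\pm\ge1$, and
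$$\delta_-\ge\delta_+=\frac{2}{1+\kappa}\sqrt{(y-\kappa k)^2+\kappa^2}.$$
If $\kappa\ge0.82$, this is at least $2\kappa/(1+\kappa)>0.9$. Otherwise (A4) gives $y^2\ge0.378+0.82k^2$. By (A3), the radicand is then at least $0.378+0.539\kappa^2\ge(1+\kappa)^2/4.51$, so $\delta_+>0.94$.

For the other claims, note that
$$\begin{aligned}\delta_\pm'^2+\delta_\pm^2&=2(1+\epsilon^2)(1+y^2+k^2),\\ \delta_\pm'^2-\delta_\pm^2&=4\epsilon(1+k^2-y^2)\pm4yk(1-\epsilon^2).\end{aligned} \tag{A5}$$

*The case $y\ge1$.* The sum in (A5) is at least $4$. With (i), this gives
$$1/\delta_\pm+1/\delta'_\pm\le1/0.9+1/\sqrt{3.19}<1.672<2/c_*.$$
By (A4), $k\le1.2y$. The left side of (iii) therefore exceeds $0.6$, while $c_*/2<0.5973$.

*The case $y\le1$.* We first prove that
$$y^2\ge y_*^2+0.66k^2+0.53\epsilon^2. \tag{A6}$$

If $\kappa\le0.55$, then $\epsilon\ge0.29$. The function $1+\epsilon-(3-\epsilon)(0.427+0.53\epsilon^2)$ is concave on $[0.29,1]$ and positive at both ends. Since $1/(1+2\kappa)=(1+\epsilon)/(3-\epsilon)$, (A4) gives (A6).

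If $\kappa\ge0.55$, put $j=1-\kappa\le0.45$ and $\omega=(1-y_*/y)_+\le0.347$. Cauchy–Schwarz gives $\sqrt{1+\kappa^2/y^2}\ge(y_*+\kappa/y)/c_*$, whence
$$\beta\ge\tfrac{1+\sqrt2}2-0.321\,[\omega+j(1-\omega)].$$
Multiplying out,
$$P:=\beta\Big(\frac1{\sqrt2}-\frac\kappa4\Big)\ge y_*^2+\frac18-0.147\omega+0.118j\ge\frac12 .$$

The first term of (A2) is at least $T/\sqrt2-(1+2\kappa T)/8=(1+k^2)P-1/8$. Since $y\le1$, we have $\kappa+1/\beta\le1+4/(3+\sqrt2)$, so the second term is at least $0.275k^2$. Thus
$$y^2-y_*^2+0.147\omega\ge0.118j+0.775k^2 .$$
This forces $y\ge y_*$, and then $0.147\omega\le0.173(y^2-y_*^2)$. Since $j\ge5.33\epsilon^2$, (A6) follows.

For (ii), (A5) shows that the two pairs have the same sum of squares and that the $+$ pair is the more unequal. It suffices to treat that pair. Put
$$M=1+y_*(y+k\epsilon),\qquad D=y_*k+(1-y_*y)\epsilon .$$
Cauchy–Schwarz gives $c_*\delta_+\ge M-D$ and $c_*\delta_+'\ge M+D$. So it is enough to show that $M(M-c_*^2)\ge D^2$. Using $1+y_*y\ge y+y_*$, we find
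$$M(M-c_*^2)\ge y_*(y^2-y_*^2)+c_*^2y_*k\epsilon,\qquad D^2\le\big(y_*k+(1-y_*^2)\epsilon\big)^2 .$$
By (A6), the first bound dominates the second in each of the coefficients of $k^2$, $k\epsilon$ and $\epsilon^2$.

For (iii), let $w=\max\{k,y\epsilon\}$. If $w=y\epsilon$ and $y>0.89$, then $y-0.328w>0.598$. Otherwise (A6) gives $y^2\ge y_*^2+0.66w^2$, and (A3) gives $y-0.328w>0.5976$. ∎

### Proof of Theorem 1

**Part 1.** Let $v=\max\{a,\phi(h)\}$. If $S_1(v)>S_2(v)$, then Lemma 1 and the equality conditions in (1) identify the efficient profiles as the regular ones. We verify this inequality.

If $N=2$, then $\gamma^2\ge2/\pi$, so $\gamma>0.76$ and $A>B$ on $(0,\pi]$. The inequality follows.

If $N\ge3$, then $h-\sin h\cos h\le\sin^3h$. Indeed, the difference of the right and left sides vanishes at $0$, has derivative $\sin^2h\,(3\cos h-2)$, and is positive at $\pi/3$. Assumption 1 and $A(h)\le Lh$ now give
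$$\phi(h)\ge\frac{\gamma^2h+\sin h\cos h}{Lh}\ge\frac1L>2-L. \tag{A7}$$
By Lemma 3, $x=0$ is not a best response to the constant $v$. Lemma 1 then gives $S_1(v)>S_2(v)$.

**Part 2.** It suffices to exclude opposed readers. Lemma 2 then makes every equilibrium regular, with the surplus generated by its $N$ arcs and AI. One of these equilibria is efficient, and every regular profile generates at least that surplus. So all regular profiles are efficient equilibria.

Lemma 3 and (A7) settle case (b) and the case $\gamma\ge1$. From now on, let $\gamma<1$.

**Part 2(a).** Write $\min F=L\cos\rho$ and $K=\sin\rho$. The angle between $\theta(t)$ and $\theta(t+s)$ is at most $|s|/L$. A producer that deviates to $\theta(t)/L$ at a minimizer of $F$ therefore earns at least
$$2L^2\int_0^{\rho/2}[\cos s-\cos(\rho-s)]\,ds=4L^2\sin\tfrac\rho2\,\big(1-\cos\tfrac\rho2\big)\ge\frac{L^2K^3}4. \tag{A8}$$

For an upper bound, note that $\theta/L$ and $\theta'$ are orthonormal. Any of the functions $\pm\ell_m$ and $a$ thus has slope at most $K$ in absolute value wherever it equals $F$. All of them have second derivative at most one in absolute value.

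Consider a component of $R_n$ with half-length $p$ and endpoint values $v_1,v_2$. On it,
$$\int f_n\le p(v_1+v_2)+\tfrac23p^3,\qquad\int O_n\ge p(v_1+v_2)-Kp^2-\tfrac13p^3 .$$
Some readership has total length at most $2h$, and its owner earns at most $h^3+Kh^2$. With (A8), the number $u=LK/h$ satisfies $u^3/4\le\sqrt2+u$. Hence $u<2.51$.

An opposed reader obtains value at most one, which forces $LK\ge\gamma$. So opposed readers require $\gamma<2.51h<8/N$.

**Part 2(c).** Suppose there are equilibria with opposed readers, with $N\to\infty$ and $h\le c\gamma$. By Part 2(a), $\gamma$ and $\rho$ are of order $h$, and every profit is at least $c_1h^3$. Here and below, the $c_i$ are positive constants independent of $N$.

*Step 1: planar approximation.* Write each of the $2N$ vectors $\pm b_n$ as $(z,r\cos\tau,r\sin\tau)$, with $z$ of either sign. Its *cell* is the set where its inner product with $\theta$ equals $F$. A nonempty cell lies within $O(h)$ of $\tau$, and (A1) gives $|z|\le\gamma+O(h^3)$. For $|t-\tau|=O(h)$, the inner product is
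$$L-\tfrac12\big[(t-\tau)^2+(\gamma-z)^2\big]+O(h^4). \tag{A9}$$
The errors in its first two $t$-derivatives are $O(h^3)$ and $O(h^2)$.

If two of these vectors are at distance $s\le h$, their owners earn $O(h^2s)$. So any two are at least $c_2h$ apart.

If their targets are within $c_3h$, their values near both cells differ by $\frac12(z-z')(2\gamma-z-z')+O(c_3h^2)$. The first term has absolute value at least $\frac12(z-z')^2-O(h^4)$. For small $c_3$, one of the two cells is therefore empty.

Thus nonempty cells have targets at least $c_3h$ apart, and the difference of the values of two nearby cells is locally monotone. It follows that cells are arcs and appear in the order of their targets.

*Step 2: a producer with opposed readers.* Measure lengths in units of $\gamma$, shift the opposed readers by $\pi$, and pass to a convergent subsequence. By (A9), the producer becomes a point between two parallel lines at distance two from each other. Value is a constant minus half the squared distance.

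The producer serves a segment of half-length $p>0$ on the line at distance $d_1$, and one of half-length $q\le p$ on the line at distance $d_2$. By (A1), it lies at their centroid. After a reflection, we may write
$$p=y(1+\epsilon),\qquad q=y(1-\epsilon),\qquad d_1=1-\epsilon,\qquad d_2=1+\epsilon,$$
where the midpoints of the segments have horizontal coordinates $-kd_1$ and $kd_2$, with $k\ge0$. The distances to the four endpoints are those in Lemma A1. The $+$ pair is on the right, and the $-$ pair is on the left.

We claim that (A2) holds. Let $g_i$ be the mean distance to the two ends of segment $i$. The equations of the ellipses with these ends as foci are
$$\frac{k^2d_1^2}{g_1^2}+\frac{d_1^2}{g_1^2-p^2}=1\quad(d_1>0),\qquad\frac{k^2d_2^2}{g_2^2}+\frac{d_2^2}{g_2^2-q^2}=1. \tag{A10}$$

First suppose $\kappa=q/p>0$. The distance to the best alternative, with AI counted as a constant distance, is 1-Lipschitz. At an endpoint it equals the producer's own distance $\delta$. Place a fictitious rival on the line at distance $\delta$ beyond each endpoint. Compared with the true alternatives, these rivals are weakly worse inside the segment, and weakly better between each endpoint and its rival.

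Against them, the margin on a segment is a tent. Its slope at an endpoint with outward horizontal coordinate $u$ is $u+\delta=d_i^2/(\delta-u)$. The two tents have areas $p^2d_1^2/(g_1-p)$ and $q^2d_2^2/(g_2-q)$.

Moving to the midpoint of the two fictitious rivals on the first line earns $(g_1+p)^3/4$ against them. The true gain on that line is at least the fictitious gain. Indeed, $O_n$ enters the gain positively on readers dropped and negatively on readers added. By (A10), the gain is at least
$$\frac{(g_1+p)^3}4-\frac{p^2d_1^2}{g_1-p}=\frac{d_1^2}4\Big[g_1+3p+\frac{k^2(g_1+p)^3}{g_1^2}\Big]\ge\frac{d_1^2}4(1+k^2)(g_1+3p).$$
In equilibrium, this cannot exceed the area of the second tent. Since $pd_1=qd_2$ and $g_1\ge\sqrt{p^2+d_1^2}$, we obtain
$$g_2-q\le p/T. \tag{A11}$$

If $\kappa=0$ in the limit, we compare the payoffs before taking the limit. Let $V^\pm=\pm\int_{R_n^\pm}\theta$. By (A1), their components orthogonal to $b_n$ are opposite. In scaled units, moving to $V^+/\|V^+\|$ therefore gains at least
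$$\|V^+\|-V^+\cdot b_n=(1+o(1))\,q^2d_2^2(1+k^2)/p$$
on $R_n^+$. By the derivative estimates in (A9), the tent bound on $R_n^-$ holds with relative error $o(1)$. Dividing by $q^2$ again gives (A11), now with $\beta=1$.

Substituting (A11) into the second equation of (A10) gives (A2). By compactness, the conclusions of Lemma A1 hold up to $o(1)$, uniformly over producers with opposed readers.

*Step 3: counting producers.* Remove the cells of all producers with opposed readers. Call the remaining arcs, including any of length zero, *runs*. Each run is tiled by single-arc readerships and arcs of AI users, so $F$ has one value at all its boundaries.

By (A9), the readerships in run $j$ have a common half-length $\delta_j$, equal up to $o(1)$ to the distance at either adjacent endpoint. We define $\delta_j$ by that distance if the run contains no producer. A run of length $l_j$ contains at most $l_j/(2\delta_j)$ producers. The circle has scaled length $2Nh$, with $h$ also scaled, so
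$$0\ge\sum2(2y-h)+\sum_jl_j\,(1-h/\delta_j). \tag{A12}$$
The first sum is over producers with opposed readers.

Pair the run following the cell of each vector with the run following the cell of its negative. By Lemma A1(ii) and $h\le c<c_*$, the two coefficients $1-h/\delta_j$ of a pair have a positive sum. By (i), each is at least $-0.328$. The pair therefore contributes at least $-0.328\,|l_j-l_{j'}|$.

This difference of lengths is at most the sum of the horizontal offsets between corresponding endpoints at the two ends of the pair. A producer's two offsets are $2|y\epsilon-k|$ and $2|y\epsilon+k|$, with sum $4\max\{k,y\epsilon\}$. The right side of (A12) is thus at least
$$4\sum\big[y-c/2-0.328\max\{k,y\epsilon\}-o(1)\big].$$
This is positive by (iii), a contradiction.

Finally, Assumption 1 gives $h/\gamma\le(h/\sin h)^{3/2}$, which tends to $1<c_*$.

**Part 3.** Choose $m\in\{1,2\}$ so that $N-m$ is even. For large $N$, the equations
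$$\phi(\delta)=\cos p,\qquad(N-m)\delta+2mp=\pi$$
have a solution with $\delta/\gamma\to c$ and $p/\gamma\to\sqrt{c^2-1}$.

Tile the circle, symmetrically under rotation by $\pi$, with $m$ opposite pairs of arcs of half-length $p$ and $N-m$ arcs of half-length $\delta$. If $m=2$, keep the two pairs far apart. Assign each pair to a producer with $x=0$, and each other arc to a producer with $x=X(\delta)$, with targets at the centers.

Since $c^2<2$, we have $v=\phi(\delta)>2-L$ for large $N$. By Lemmas 1 and 3, the producers with $x=X(\delta)$ maximize their summands in (1). The profile attains equality in (1), so none of them can raise $W$, and hence none can raise its profit.

Now consider a producer with $x=0$ in the limit (A9). Its single-arc rivals occupy the same horizontal positions on both lines. Its own gap between them has half-width $D=c+\sqrt{c^2-1}$. At horizontal position $u$ in this gap and height $s$ above the midline, it earns
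$$\frac D4\sum_\pm\frac{\big(D^2-u^2-(1\pm s)^2\big)_+^2}{D^2-u^2}. \tag{A13}$$

Each positive summand decreases strictly in $u^2$. At $u=0$, the payoff is at most $D^3/4$ if only one summand is positive. If both are positive, it equals $[(D^2-1-s^2)^2+4s^2]/(2D)$, which is convex in $s^2$.

The inequality $c>c_*$ is equivalent to $D^2>2+\sqrt2$, that is, to $(D^2-1)^2/(2D)>D^3/4$. So the origin is the unique maximizer of (A13), and the Hessian there is negative definite.

Gaps of half-width $c$ give strictly less, by the same formula. So does the other large gap when $m=2$: (A13) is an upper bound there, and its maximizer is occupied by a rival.

The scaled payoffs converge uniformly. They also converge in $C^2$ near the origin, because the endpoint crossings are transversal. The origin is an exact critical point for every $N$, since it satisfies (A1). It is therefore a best response for large $N$.

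**Part 4.** Assumption 1 holds because $0.64>2/\pi$. Fix $b_1=(0,1,0)$, and let $b_2=b$ have parameters $z$ and $r$. Then $2W=M_++M_-$, where $M_\pm=\int|\theta\cdot(b\pm b_1)|$. The proposed profile has $2W=8\sqrt2$.

Let $\rho_\pm$ be the horizontal norms of $b\pm b_1$, labeled so that $\rho_+\ge\rho_-$. Then $\rho_+^2+\rho_-^2=2+2r^2$ and $1\le\rho_+\le1+r$.

If $w=\gamma z/\rho_\pm\le1$, then $M_\pm=4\rho_\pm(w\arcsin w+\sqrt{1-w^2})$. The last factor is a power series in $w^2$ with nonnegative coefficients, so its square is convex in $w^2$. Therefore
$$M_\pm^2\le16\rho_\pm^2+(4\pi^2-16)\gamma^2z^2\le16(\rho_\pm^2+z^2).$$

If $\gamma z\le\rho_-$, this gives $M_+^2+M_-^2\le64$, and so $2W\le8\sqrt2$. Otherwise $M_-=2\pi\gamma z\le5.03z$ and $M_+\le4\sqrt{2+2r}\le5.752+2.358r$. Then $2W<11.31<8\sqrt2$. Producer 2 thus has no profitable deviation, and by symmetry neither has producer 1. ∎

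### Proof of Proposition 1

Since $\gamma<2/\pi$, there is $\delta_0\in(0,\pi)$ with $A>B$ on $(0,\delta_0)$ and $A<B$ on $(\delta_0,\pi]$. Also $A^2<4\delta^2/\pi^2+\sin^2\delta\le4$ on $(0,\pi]$, so $S_1(0)<S_2(0)=2$. On $[1,L)$, we have $S_1>0=S_2$.

Suppose $S_1(v)\ge S_2(v)$ and $v<v'<1$. Let $\delta_1$ attain $S_1(v)$, so that $\delta_1\le\delta_0$. Let $\delta_2=2\arccos v'$, which attains $S_2(v')$. If $\delta_2<\delta_0$, then $S_1(v')>S_2(v')$ directly. Otherwise
$$S_2(v')<S_2(v)-(v'-v)\delta_2\le S_1(v)-(v'-v)\delta_1\le S_1(v').$$

So there is a single crossing $v^*$. The remaining assertions follow from Lemma 1 and (1), applied at $v=\max\{a,\phi(h)\}$ and at $v=\max\{a,\cos(h/2)\}$. ∎

### Proof of Theorem 2

We have $h>78\gamma$. Modulo $\pi$, the targets of any $N-1$ producers leave a point at distance more than $h/2$ from all of them.

*Case 1: $a>\cos(h/5)$.* For any strategy with target $\tau$, we have $f_b^2\le\gamma^2+\cos^2(t-\tau)$. Since $\gamma^2+\sin^2(h/5)<\sin^2(h/4)$, the set $\{f_b>a\}$ lies within $h/4$ of $\tau$ modulo $\pi$.

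Each producer can therefore secure the monopoly profit $\max_b\int(f_b-a)_+$. In equilibrium, all producers use monopoly-optimal strategies and the sets $\{f_n>a\}$ are disjoint. Conversely, such profiles are efficient by (1). Lemma 1 and Proposition 1 give the three stated forms.

*Case 2: $a\le\cos(h/5)$.* Take an equilibrium, and suppose that $Z=z_n=\max_mz_m>0$. Averaging $\Lambda_n\ge\int_{R_n}f_b$ over strategies with $x=0$ gives $\Lambda_n\ge2|R_n|/\pi$. By (A1),
$$\tfrac2\pi|R_n|\,Z\le\gamma\,(|R_n^+|-|R_n^-|). \tag{A14}$$
In particular, $\eta:=2\gamma Z\le\pi\gamma^2$. Define
$$O^0(t)=\max\{a,\ \max_{m\ne n}r_m|\cos(t-t_m)|\},\qquad g(t)=r_n\cos(t-t_n)-O^0(t).$$
The aligned margin at $t$ and the opposed margin at $t+\pi$ are both within $\eta$ of $g(t)$. Let $\mu=\max g=g(t_0)$.

We claim that $\mu\le\pi^2\gamma^2$. Otherwise $\xi:=\pi\eta/\mu<1$. The function $g$ is a minimum of sinusoids minus nonnegative constants. So for $0<s<s'<\pi$,
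$$g(t_0+s)\sin s'\ge\mu\sin(s'-s)+g(t_0+s')\sin s .$$
Let $s$ be the first point with $g(t_0+s)=\eta$. It exists because $g(t_0+\pi)\le-\mu$. If $g(t_0+s')>-\eta$, the inequality gives $\mu\sin\frac{s'-s}2\le\eta\sin\frac{s'+s}2$, and hence $s'-s\le2\xi s$.

The same argument applies to the left of $t_0$. Therefore $|R_n^+|-|R_n^-|\le2\xi|R_n^-|\le\xi|R_n|$. Substituting in (A14) yields $\mu\le\pi^2\gamma^2$, which proves the claim. All of $n$'s margins are thus below $13.1\gamma^2$.

Write $\min O^0=\cos\rho$, so that $15\gamma<h/5\le\rho\le\pi/2$. Every reader of $n$ satisfies $|\cos(t-t_n)|>\cos\rho-\eta$. If $1.1\rho\le\pi/2$, then $\cos\rho-\cos(1.1\rho)\ge0.06\rho^2>\eta$. In either event $|R_n|\le4.4\rho$, and so $\Pi_n\le57.7\gamma^2\rho$.

Now let $n$ choose $x=0$ with its target at a minimizer of $O^0$. At distance $s\le\rho/2$ from this target or its antipode, $O_n\le\cos(\rho-s)+\gamma Z$. The deviation therefore earns at least
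$$8\sin\tfrac\rho2\,\big(1-\cos\tfrac\rho2\big)-2\rho\gamma Z\ge0.36\rho^3-\pi\gamma^2\rho>57.7\gamma^2\rho .$$
This is a contradiction, so every $x_m=0$.

Modulo $\pi$, each readership is now an arc, and (A1) centers it at its target. All boundary values coincide, so the profile is horizontal. An efficient equilibrium exists, and all horizontal profiles have the same surplus. Hence all of them are efficient equilibria.

Finally, $a<v^*$ in this case. Otherwise, (1) and Lemma 1 at $v=\max\{a,\phi(h)\}\ge v^*$ would make the regular profiles equilibria, although they have $x>0$. ∎
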